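\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ann{\operatorname{ann}}
\def\sann{\operatorname{ann}^{\mathrm{sg}}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\height{\operatorname{ht}}
\def\spec{\operatorname{Spec}}
\def\sing{\operatorname{Sing}}
\def\gr{\operatorname{gr}}
\def\id{\mathrm{id}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\D{\mathsf{D}}
\def\Dsg{\mathsf{D}_{\mathsf{sg}}}
\def\V{\mathrm{V}}
\def\HH{\mathrm{H}}
\def\lten{\otimes^{\mathbf{L}}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\fa{\mathfrak{a}}
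\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ft{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\begin{document}
\title{Annihilators of singularity categories over excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the annihilator of the singularity category of an excellent ring always defines the singular locus.
This was known for rings of finite Krull dimension.
We prove it for every quasi-excellent ring containing a field, whatever its dimension.
We also show that it is false in general: there is an excellent normal domain, with only quadric cone singularities along a regular subscheme, whose singularity category has zero annihilator.
The failure comes from obstructions to lifting modules modulo $p^2$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
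\section{Introduction}

All rings in this paper are commutative.
Quasi-excellent rings are noetherian by definition, but they may have infinite Krull dimension.

Let $R$ be a noetherian ring.
Its singularity category $\Dsg(R)$ is the Verdier quotient of the bounded derived category of finitely generated modules by the perfect complexes.
The elements of $R$ that kill every morphism of $\Dsg(R)$ form an ideal $\ann\Dsg(R)$.
If $R_c$ is regular, then each object of $\Dsg(R)$ is killed by some power of $c$.
The following question asks whether one power serves for all objects.

\begin{ques}\label{ques}
Let $R$ be an excellent ring.
Does one have $\V(\ann\Dsg(R))=\sing R$?
\end{ques}

Uniform annihilation of this kind has been studied by many authors.
Wang \cite{W} obtained uniform annihilators of $\Ext$ modules from Jacobian ideals.
Iyengar and Takahashi \cite{IT} proved that the cohomology annihilator, which is contained in $\ann\Dsg(R)$, defines the singular locus when $R$ is essentially of finite type over a field or is an equicharacteristic excellent local ring.
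The ideal $\ann\Dsg(R)$ itself was investigated by Esentepe \cite{Es}, by Liu \cite{L}, and by Dey, Liu, Mifune and Otake \cite{DLMO}.
The strongest result on Question \ref{ques} known to us is an affirmative answer for quasi-excellent rings of \emph{finite} Krull dimension.
It follows from Aoki's theorem \cite{A} that the bounded derived category of such a ring has a strong generator; see also Dey, Lank and Takahashi \cite{DLT}.

These arguments depend on the dimension in an essential way.
For instance, the cohomology annihilator of Nagata's regular domain of infinite dimension \cite[Appendix, Example 1]{N} is zero, although its singular locus is empty.
Our first theorem shows that, over a field, the singularity category has no such defect.

\begin{thm}\label{main1}
Let $R$ be a quasi-excellent ring of arbitrary Krull dimension which contains a field.
Then $\V(\ann\Dsg(R))=\sing R$.
\end{thm}

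\noindent
As in \cite{A}, the proof starts from Gabber's weak local uniformization and from descent along $h$-covers.
The new step is to lift complexes from a regular quotient of a complete local ring to the ring itself, which gives an exponent that is independent of the dimension.
In mixed characteristic this lifting is obstructed.
We show that the obstruction is visible in the singularity category, and obtain a negative answer to Question \ref{ques}.

\begin{thm}\label{main2}
There exist an excellent regular domain $T$ and a regular sequence $a,b,w$ in $T$, with $T/(a,b,w)$ regular, such that the ring $R=T/(ab-w^2)$ has the following properties.
\begin{enumerate}[\rm(1)]
\item $R$ is an excellent normal domain, and $\sing R=\V(a,b,w)$.
\item $\ann\Dsg(R)=0$.
\end{enumerate}
\end{thm}

\noindent
The two results have quantitative forms that match each other.
For every quasi-excellent ring $R$, the power of the defining ideal of $\sing R$ that is needed to kill $\Dsg(R_\p)$ grows at most linearly in $\height\p$ (Theorem \ref{uniform}).
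Over the ring of Theorem \ref{main2}, linear growth does occur (Corollary \ref{sharp}).

The paper is arranged as follows.
Section 2 fixes notation and records two elementary lemmas.
In Section 3, we construct uniform annihilators of $\Tor$ modules and deduce Theorem \ref{main1}.
In Section 4, we turn a lifting obstruction into an upper bound for the annihilator of the singularity category of a quadric.
In Section 5, we build the ring $T$ and prove Theorem \ref{main2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and basic lemmas}

This section introduces the annihilator ideals used later and compares them.
Here $R$ is a noetherian ring, and $\sing R$ is the set of prime ideals $\p$ for which $R_\p$ is not regular.
We write $\D(R)$ for the derived category of all $R$-modules.
Complexes are indexed homologically, and $X\to\tau_{\le n}X$ is the truncation that kills the homology in degrees greater than $n$.

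\begin{dfn}
For a finitely generated $R$-module $M$, put
$$
\sann_R(M)=\{c\in R\mid c\cdot\id_M=0\text{ in }\Dsg(R)\}.
$$
Every object of $\Dsg(R)$ is isomorphic to a shift of a finitely generated module.
Hence $\ann\Dsg(R)$ is the intersection of the ideals $\sann_R(M)$.
\end{dfn}

The next lemma is standard; compare \cite{IT,L}.
We include the proof to make clear that the dimension plays no role.

\begin{lem}\label{basic}
Let $M$ be a finitely generated $R$-module.
Fix a resolution $F$ of $M$ by finitely generated free modules, with syzygies $\Omega^iM$.
\begin{enumerate}[\rm(1)]
\item For $c\in R$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $c\in\sann_R(M)$.
\item The morphism $c\cdot\id_M$ factors through a perfect complex in $\D(R)$.
\item There is $i\ge1$ such that $c\Ext^i_R(M,L)=0$ for all $R$-modules $L$.
\item There is $i\ge1$ such that $c\Ext^i_R(M,\Omega^iM)=0$.
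\end{enumerate}
\item $\sann_R(M)_\p=\sann_{R_\p}(M_\p)$ for every prime ideal $\p$.
\item $\V(\sann_R(M))$ consists of the primes $\p$ at which $M_\p$ has infinite projective dimension.
\item $\sing R\subseteq\V(\ann\Dsg(R))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): A morphism vanishes in a Verdier quotient exactly when it factors through the subcategory, so (a) and (b) are equivalent.
The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear.
Suppose that (d) holds for $i$.
Then $c$ kills the class of $0\to\Omega^iM\to F_{i-1}\to\Omega^{i-1}M\to0$, so multiplication by $c$ on $\Omega^{i-1}M$ factors through $F_{i-1}$.
Since $M\simeq\Omega^{i-1}M[i-1]$ in $\Dsg(R)$, we get (a).

(2): The factorization just obtained shows that (d) for $i$ implies (d) for $i+1$.
Thus $\sann_R(M)$ is the union of the ascending chain of ideals $\ann\Ext^i_R(M,\Omega^iM)$.
Each of these commutes with localization.

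(3): This follows from (2), as $M_\p$ vanishes in $\Dsg(R_\p)$ if and only if it is perfect.

(4): For $\p\in\sing R$, apply (3) to $M=R/\p$.
\end{proof}

We shall also meet complexes whose homology is not finitely generated.
For those we use $\Tor$.

\begin{dfn}
For $X\in\D(R)$ and an integer $s\ge0$, put
$$
\ft_s(X)=\{c\in R\mid c\,\HH_i(X\lten_RL)=0\text{ for all }i>s\text{ and all }R\text{-modules }L\}.
$$
\end{dfn}

\begin{lem}\label{tor}
\begin{enumerate}[\rm(1)]
\item If $X'\to X\to X''\to$ is an exact triangle, then $\ft_s(X')\ft_s(X'')\subseteq\ft_s(X)$.
\item If $X'$ is a direct summand of $X$, then $\ft_s(X)\subseteq\ft_s(X')$.
\item If $c\cdot\id_X$ factors through a bounded complex of flat modules that is zero in degrees greater than $s$, then $c\in\ft_s(X)$.
\item If $M$ is a finitely generated module and $\p$ is a prime ideal, then $\ft_s(M_\p)R_\p\subseteq\sann_{R_\p}(M_\p)$.
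\end{enumerate}
\end{lem}

\begin{proof}
The assertion (1) comes from the long exact homology sequence, and (2) and (3) are immediate.
For (4), put $i=s+1$, and let $(-)^\vee$ be Matlis duality over $R_\p$.
Then
$$
\Ext^i_{R_\p}(M_\p,(\Omega^iM)_\p)^\vee\simeq\Tor_i^R(M_\p,((\Omega^iM)_\p)^\vee).
$$
As $(-)^\vee$ is faithfully exact, $\ft_s(M_\p)$ kills $\Ext^i_{R_\p}(M_\p,(\Omega^iM)_\p)$.
Now use Lemma \ref{basic} (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform annihilators over a quasi-excellent ring}

The goal of this section is Theorem \ref{main1}.
We first reduce to complexes over a regular algebra, and then treat such complexes by lifting them.
Two published results are needed.
The first is the form of Gabber's weak local uniformization obtained by covering each regular scheme in it by affine open subsets.

\begin{thm}\label{cited}
\begin{enumerate}[\rm(1)]
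\item {\rm(Gabber \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO})}
For a quasi-excellent ring $R$, there is a finitely generated $R$-algebra $S$ such that $S$ is a regular ring and $\spec S\to\spec R$ is an $h$-cover.
\item {\rm(Bhatt--Scholze \cite[Proposition 11.25]{BS})}
Let $\spec S\to\spec R$ be an $h$-cover of noetherian schemes, and let $I\xrightarrow{\phi}R\to S\to$ be the associated exact triangle in $\D(R)$.
Then the derived tensor power $\phi^{\otimes n}:I^{\otimes n}\to R$ is zero for some $n\ge1$.
\end{enumerate}
\end{thm}

The following consequence is essentially contained in Aoki's work \cite{A}.
We prove it in the form that we use.

\begin{lem}\label{descent}
Let $R$ be a quasi-excellent ring, and take $S$ and $n$ as in Theorem \ref{cited}.
For every $R$-module $M$ there are exact triangles
$$
V_{j+1}\to V_j\to X_j\to\qquad(0\le j<n)
$$
in $\D(R)$ such that $V_n=0$, the module $M$ is a direct summand of $V_0$, and each $X_j$ is a complex of $S$-modules with homology in degrees $[-n,n]$.
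\end{lem}

\begin{proof}
Put $Y_j=I^{\otimes j}\lten_RM$ and $Z_j=S\lten_RY_j$.
There are exact triangles $Y_{j+1}\to Y_j\to Z_j\to$.
The complex $I$ has homology in degrees $0$ and $-1$, so $Z_j$ is a complex of $S$-modules with homology in degrees at least $-j$.
Let $W_j$ be the cone of $Y_n\to Y_j$.
Then $W_n=0$, and the octahedral axiom gives exact triangles $W_{j+1}\to W_j\to Z_j\to$.
As $Y_n\to Y_0=M$ is zero, the morphism $M\to W_0$ has a retraction $\rho:W_0\to M$.

Set $X_j=\tau_{\le n-j}Z_j$.
By descending induction on $j$, we construct $V_j$, with homology in degrees at most $n-j$, together with a morphism $W_j\to V_j$ that is bijective on $\HH_i$ for $i\le0$ and surjective on $\HH_1$.
Start with $V_n=0$, and suppose that $V_{j+1}$ has been constructed.
The composite $Z_j[-1]\to W_{j+1}\to V_{j+1}$ factors through $\tau_{\le n-j-1}(Z_j[-1])=X_j[-1]$.
Let $V_j$ be the cone of the resulting morphism $X_j[-1]\to V_{j+1}$.
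Its homology lies in degrees at most $n-j$, and we obtain a morphism of triangles from $W_{j+1}\to W_j\to Z_j\to$ to $V_{j+1}\to V_j\to X_j\to$.
Since $Z_j\to X_j$ is bijective on $\HH_i$ for $i\le1$, the five lemma shows that $W_j\to V_j$ is as required.

The fiber of $W_0\to V_0$ has homology in degrees at least $1$, so it has no nonzero morphism to $M$.
Hence $\rho$ factors through $V_0$, and $M$ is a direct summand of $V_0$.
\end{proof}

The next proposition is the heart of this section.
The ideal in its first assertion does not depend on the height of $\p$.

\begin{prop}\label{lift}
Let $R$ be a noetherian ring whose singular locus is closed, and let $S$ be a finitely generated $R$-algebra which is a regular ring.
There exist an ideal $\fc$ of $R$ with $\V(\fc)=\sing R$ and an integer $r\ge1$ with the following property.
Let $\p$ be a prime ideal of $R$, let $X$ be a complex of $S$-modules with homology in degrees $[-n,n]$, and put $s=\height\p+2n+r$.
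\begin{enumerate}[\rm(1)]
\item If $R_\p$ contains a field, then $\fc\subseteq\ft_s(X_\p)$.
\item In any case, $\fc^s\subseteq\ft_s(X_\p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sing R=\V(\fb)$, and present $S$ as a quotient of a polynomial ring $P$ over $R$ in $e$ variables.
The ring $P$ is regular outside $\V(\fb P)$.
By Lemma \ref{basic} (3), the ideal $\sann_P(S)$ contains a positive power $\fc$ of $\fb$.
Apply Lemma \ref{basic} (1) to each of finitely many generators of $\fc$, and take the direct sum of the perfect complexes that appear.
We obtain a bounded complex $E$ of finitely generated projective $P$-modules such that
\begin{equation}\label{factor}
c\cdot\id_S\text{ factors through }E\text{ in }\D(P)\text{ for every }c\in\fc.
\end{equation}
Choose $r_0\ge0$ with $E_i=0$ for $i>r_0$, and put $r=r_0+e+1$.

Let $Q$ be a prime ideal of $P$ with $S_Q\ne0$ and $Q\cap R\subseteq\p$.
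Denote by $\widehat P$ and $\widehat S$ the completions of $P_Q$ and $S_Q$, and put $\widehat X=X\otimes_P\widehat P=X\otimes_S\widehat S$.
For an $R$-module $L$ we have
$$
\HH_i(\widehat X\lten_RL)\simeq\HH_i(X_\p\lten_RL)_Q\otimes_{P_Q}\widehat P.
$$
Here $\HH_i(X_\p\lten_RL)$ is an $S_\p$-module, every prime ideal of $S_\p$ comes from such a $Q$, and $\widehat P$ is faithfully flat over $P_Q$.
It therefore suffices to prove (1) and (2) with $\widehat X$ in place of $X_\p$, for each $Q$.

The ring $\widehat S$ is regular local of dimension at most $\height\p+e$.
Hence $\widehat X$ is quasi-isomorphic to a complex $C$ of free $\widehat S$-modules concentrated in degrees $[-n,\,n+\height\p+e]$.

(1): The ring $\widehat P$ contains a field, so it has a coefficient field $k$.
The image of $k$ is a coefficient field of $\widehat S$, and thus $\widehat S=k[[z_1,\ldots,z_d]]$.
Lifting the $z_i$ to $\widehat P$, we get a ring homomorphism $\sigma:\widehat S\to\widehat P$ that is a section of $\widehat P\to\widehat S$.
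Let $F$ be the complex of free $\widehat P$-modules obtained from $C$ by base change along $\sigma$.
It is a bounded complex of flat $P$-modules, and
$$
S\lten_PF\simeq\widehat S\otimes_{\widehat P}F\simeq C\simeq\widehat X.
$$
By \eqref{factor}, multiplication by any $c\in\fc$ on $\widehat X$ factors through $E\otimes_PF$.
This is a bounded complex of flat $R$-modules, and it vanishes in degrees greater than $r_0+n+\height\p+e$.
Lemma \ref{tor} (3) gives $c\in\ft_s(\widehat X)$.

(2): Each term $C_j$ has the form $S\otimes_PF_j$ for a free $\widehat P$-module $F_j$.
As in (1), it follows from \eqref{factor} that $\fc\subseteq\ft_s(C_j[j])$.
The complex $C$ has at most $2n+\height\p+e+1\le s$ nonzero terms.
Applying Lemma \ref{tor} (1) to its brutal truncations, we get $\fc^s\subseteq\ft_s(C)$.
\end{proof}

Combining the last two results gives a uniform annihilator for all $\Tor$ modules above the height, up to a fixed shift.

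\begin{thm}\label{uniform}
Let $R$ be a quasi-excellent ring.
There exist an ideal $\fa$ with $\V(\fa)=\sing R$ and an integer $t\ge1$ such that the following hold for all prime ideals $\p$, all $R$-modules $M,L$ and all $i>\height\p+t$.
\begin{enumerate}[\rm(1)]
\item If $R_\p$ contains a field, then $\fa$ annihilates $\Tor_i^R(M,L)_\p$ and $\Dsg(R_\p)$.
\item In any case, $\fa^{\height\p+t}$ annihilates $\Tor_i^R(M,L)_\p$ and $\Dsg(R_\p)$.
\end{enumerate}
\end{thm}

\begin{proof}
The singular locus of $R$ is closed because $R$ is quasi-excellent.
Take $S,n$ as in Lemma \ref{descent} and $\fc,r$ as in Proposition \ref{lift}.
Put $\fa=\fc^n$, $t=2n+r$ and $s=\height\p+t$.
Localize the triangles of Lemma \ref{descent} at $\p$.
By (1) and (2) of Lemma \ref{tor},
$$
\prod_{j=0}^{n-1}\ft_s((X_j)_\p)\subseteq\ft_s(M_\p).
$$
Proposition \ref{lift} shows that the left-hand side contains $\fa$ in the case (1), and contains $\fa^s$ in any case.
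This proves the assertions on $\Tor$.
Those on $\Dsg(R_\p)$ follow from Lemma \ref{tor} (4), since every finitely generated $R_\p$-module is a localization of a finitely generated $R$-module.
\end{proof}

The corollary below includes both Theorem \ref{main1} and the known finite-dimensional case.

\begin{cor}\label{positive}
Let $R$ be a quasi-excellent ring.
Suppose that there is an integer $h\ge0$ such that $R_\p$ contains a field whenever $\height\p>h$.
Then $\V(\ann\Dsg(R))=\sing R$.
\end{cor}

\begin{proof}
Take $\fa$ and $t$ as in Theorem \ref{uniform}.
Then $\fa^{h+t}$ annihilates $\Dsg(R_\p)$ for every $\p$.
By Lemma \ref{basic} (2), it is contained in $\sann_R(M)$ for every finitely generated module $M$.
Hence $\V(\ann\Dsg(R))\subseteq\V(\fa)=\sing R$.
The opposite inclusion is Lemma \ref{basic} (4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting obstructions and matrix factorizations}

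This section examines what happens when the section $\sigma$ in the proof of Proposition \ref{lift} is not available.
We fix an odd prime number $p$.

\begin{dfn}
Let $\Lambda$ be a polynomial ring over $\ZZ$ in finitely many variables, and let $N$ be a finitely generated $\Lambda/p\Lambda$-module.
Take a finite free resolution of $N$ over $\Lambda/p\Lambda$, and lift its matrices to $\Lambda$.
This gives a graded free $\Lambda$-module $G$ of finite rank with endomorphisms $d$ and $\theta$, of degrees $-1$ and $-2$, such that
$$
d^2=p\,\theta.
$$
We call $(G,d,\theta)$ a \emph{lifted resolution} of $N$.
As $p$ is a nonzerodivisor on $G$, we have $d\theta=\theta d$.
Let $\varepsilon:G\to N$ be the augmentation, extended by zero on $G_i$ for $i>0$.
For $j\ge0$, the map $\varepsilon\theta^j:G_{2j}/pG_{2j}\to N$ is a cocycle, and we denote its class by
$$
[\theta^j]\in\Ext^{2j}_{\Lambda/p\Lambda}(N,N).
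$$
\end{dfn}

The map $\theta$ is the operator of Eisenbud \cite{E}, and $[\theta]$ is the obstruction to lifting $N$ modulo $p^2$.
Hochster \cite{H} discovered that a module over a regular quotient of a regular local ring need not lift.
We use Koblitz's example of an ideal without divided powers \cite[\S3]{BO}.
It is known that this example does not lift modulo $p^2$ (see \cite{Z}), and we give the short argument.

\begin{lem}\label{koblitz}
Let $\Lambda=\ZZ[X_1,\ldots,X_6]$ and $f=X_1X_2+X_3X_4+X_5X_6$.
Then $N=\Lambda/(p,X_1^p,\ldots,X_6^p,f)$ has a lifted resolution with $[\theta]\ne0$.
\end{lem}

\begin{proof}
Choose a lifted resolution in which $G_0=\Lambda$ and $G_1$ has a basis $e_1,\ldots,e_7$ with $de_i=X_i^p$ for $i\le6$ and $de_7=f$.
Put $\alpha=X_1X_2$, $\beta=X_3X_4$, $\gamma=X_5X_6$, and
$$
\xi=f^{p-1}e_7-X_2^pe_1-X_4^pe_3-X_6^pe_5\in G_1.
$$
Then $d\xi=p\,\omega$, where $\omega=((\alpha+\beta+\gamma)^p-\alpha^p-\beta^p-\gamma^p)/p\in\Lambda$.
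So $\xi$ is a cycle modulo $p$, and we can write $\xi=d\eta+p\zeta$ with $\eta\in G_2$ and $\zeta\in G_1$.
Applying $d$ and dividing by $p$, we get $\omega=\theta\eta+d\zeta$.

Suppose that $[\theta]=0$.
Then $\varepsilon\theta=\lambda d$ on $G_2$ for some linear map $\lambda:G_1\to N$.
All coefficients of $\xi$ annihilate $N$, and hence
$$
\varepsilon(\omega)=\varepsilon\theta(\eta)=\lambda(d\eta)=\lambda(\xi)=0.
$$

Grade $\Lambda$ by $\ZZ^3$ so that $X_1,X_3,X_5$ have the three basis vectors as degrees and $X_2,X_4,X_6$ have their negatives.
Then $N$ is a graded ring, and its component of degree zero is
$$
\FF_p[\alpha,\beta,\gamma]/(\alpha^p,\beta^p,\gamma^p,\alpha+\beta+\gamma)\simeq\FF_p[\alpha,\beta]/(\alpha^p,\beta^p).
$$
The element $\varepsilon(\omega)$ corresponds to the class of $((\alpha+\beta)^p-\alpha^p-\beta^p)/p$.
The coefficient of $\alpha^{p-1}\beta$ in this polynomial is $1$.
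Thus $\varepsilon(\omega)\ne0$, a contradiction.
\end{proof}

External tensor powers produce obstruction classes with many nonzero powers.

\begin{lem}\label{power}
Put $m=6(p-1)$ and $\Lambda=\ZZ[X_1,\ldots,X_m]$.
There is a $\Lambda/p\Lambda$-module $N$ with a lifted resolution $(G,d,\theta)$ that has the following property.
For every field $K$ of characteristic $p$ and every $0\le j\le p-1$, the image of $[\theta^j]$ in
$$
\Ext^{2j}_{\Gamma}(N\otimes_\Lambda\Gamma,N\otimes_\Lambda\Gamma),\qquad\Gamma=K[[X_1,\ldots,X_m]],
$$
is nonzero.
\end{lem}

\begin{proof}
Let $N'$ and $(G',d',\theta')$ be the module and the lifted resolution of Lemma \ref{koblitz}.
Let $N$ and $G$ be the tensor products over $\ZZ$ of $p-1$ copies of $N'$ and of $G'$, in disjoint sets of variables.
Define $d$ on $G$ by the usual sign rule.
The mixed terms in $d^2$ cancel, so $(G,d,\theta)$ is a lifted resolution of $N$ with $\theta=\theta_1+\cdots+\theta_{p-1}$, where $\theta_i$ acts as $\theta'$ on the $i$th factor.

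By the K\"unneth formula, $\Ext^*_{\Lambda/p\Lambda}(N,N)$ is the tensor product over $\FF_p$ of $p-1$ copies of $\Ext^*(N',N')$.
The $\theta_i$ commute with each other.
Hence the component of $[\theta^j]$ in the multidegree $(2,\ldots,2,0,\ldots,0)$, with $j$ entries equal to $2$, is
$$
j!\cdot[\theta']^{\otimes j}\otimes\id_{N'}^{\otimes(p-1-j)}.
$$
It is nonzero, since $j<p$ and $[\theta']\ne0$.

Finally, $\Gamma$ is flat over $\Lambda/p\Lambda$, and $N$ is killed by a power of $(X_1,\ldots,X_m)$.
So the $\Ext$ module in the statement is $\Ext^{2j}_{\Lambda/p\Lambda}(N,N)\otimes_{\FF_p}K$, and the class remains nonzero there.
\end{proof}

Eisenbud operators can be realized as multiplication by a variable on a category of matrix factorizations; this principle is due to Orlov \cite{O} and to Burke and Walker \cite{BW}.
We need only an explicit instance of it, which we verify directly.

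\begin{prop}\label{mf}
Put $m=6(p-1)$.
Let $T$ be a noetherian domain with elements $x_1,\ldots,x_m,u,v,y,z$ such that $W=(p-uv)y-z^2$ is nonzero.
Let $K$ be a field of characteristic $p$, and let $\psi:T\to K[[X_1,\ldots,X_m,Y]]$ be a ring homomorphism with
$$
\psi(x_i)=X_i,\qquad\psi(y)=Y,\qquad\psi(u)=\psi(v)=\psi(z)=0.
$$
If $c\in T$ annihilates $\Dsg(T/(W))$, then $\psi(c)\in(X_1,\ldots,X_m,Y^p)$.
\end{prop}

\begin{proof}
Take $N$ and $(G,d,\theta)$ as in Lemma \ref{power}.
Regard $d$ and $\theta$ as square matrices over $T$ by substituting $x_i$ for $X_i$, and put
$$
D_1=\begin{pmatrix}d&p\\y-\theta&-d\end{pmatrix},\qquad
D_2=\begin{pmatrix}D_1&u\\-vy&-D_1\end{pmatrix},\qquad
D=\begin{pmatrix}D_2&z\\-z&-D_2\end{pmatrix},
$$
where an element of $T$ stands for a scalar matrix.
From $d^2=p\theta$ and $d\theta=\theta d$ we get $D_1^2=py$.
Hence $D_2^2=(p-uv)y$ and $D^2=W$.

Let $\nu$ be the size of $D$, let $R=T/(W)$, and let $M$ be the cokernel of $D:T^\nu\to T^\nu$.
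Then $M$ is an $R$-module.
Since $\det D\ne0$, the sequence $R^\nu\xrightarrow{D}R^\nu\xrightarrow{D}R^\nu$ is exact, so $M$ is isomorphic to its own first syzygy over $R$.
By Lemma \ref{basic} (1), the element $c$ therefore kills $\Ext^1_R(M,-)$.
Thus $c\cdot\id_M$ factors through the surjection $R^\nu\to M$.
In terms of matrices over $T$, there is $\kappa$ such that $\kappa D$ is divisible by $W$ and $c-\kappa$ has image in $DT^\nu$.
Write $\kappa D=h'W=h'D^2$.
Then $\kappa=h'D$, and we obtain
\begin{equation}\label{homotopy}
c=Dh+h'D
\end{equation}
for some matrix $h$ over $T$.

Put $\Gamma=K[[X_1,\ldots,X_m]]$ and $\overline G=G\otimes_\Lambda\Gamma$.
Then $(\overline G,d)$ is a free resolution of $\overline N=N\otimes_\Lambda\Gamma$ over $\Gamma$.
The matrix $\psi(D)$ is block diagonal, and its first block is
$$
\psi(D_1)=\begin{pmatrix}d&0\\Y-\theta&-d\end{pmatrix}.
$$
Apply $\psi$ to \eqref{homotopy}, and read off the lower right corner of this first block.
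We find $\Gamma[[Y]]$-linear endomorphisms $h_1,h_2,h_3$ of $\overline G[[Y]]$ with
\begin{equation}\label{corner}
\psi(c)=(Y-\theta)h_1+dh_2+h_3d.
\end{equation}
Since $\theta$ is nilpotent, there is a $\Gamma$-linear map
$$
\pi:\overline G[[Y]]\to\overline N,\qquad\sum_j\xi_jY^j\mapsto\sum_j\varepsilon\theta^j(\xi_j).
$$
It satisfies $\pi\circ(Y-\theta)=0$ and $\pi\circ d=0$.
Write $\psi(c)=\sum_jc_jY^j$ with $c_j\in\Gamma$.
Evaluate \eqref{corner} at $\xi\in\overline G_{2j}$, and apply $\pi$.
As $\varepsilon$ vanishes outside degree zero, the result is
$$
c_j\,\varepsilon\theta^j(\xi)=\pi h_3(d\xi).
$$
Hence $c_j[\theta^j]=0$ in $\Ext^{2j}_\Gamma(\overline N,\overline N)$.
By Lemma \ref{power}, the element $c_j$ is not a unit of $\Gamma$ when $j\le p-1$.
This is the assertion.
\end{proof}

\begin{ex}
Take $T=\ZZ[x_1,\ldots,x_m,y,z]$ and $u=v=0$.
Proposition \ref{mf} shows that $y^{p-1}$ does not annihilate the singularity category of $T/(py-z^2)$.
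If $p$ is replaced by a further variable, then $y$ is a partial derivative of the equation, and so it does annihilate the singularity category.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An excellent domain whose singularity category has zero annihilator}

We now construct one ring to which Proposition \ref{mf} applies for all odd primes at once.
For each $p$, that proposition forces an annihilator to vanish to order $p$ along one line of the cone $ab=w^2$.
We arrange that this line is generic.

Below, $p$ and $q$ range over the odd prime numbers.
For each $p$, take indeterminates $s_p,u_p,v_p$ and $x_{p,i}$ with $1\le i\le6(p-1)$.
We begin with the ring that will be the singular locus; it is a variant of Nagata's example \cite[Appendix, Example 1]{N}.

\begin{dfn}
Put
$$
B_0=\ZZ[s_p,u_p,v_p,x_{p,i}\mid p,i]/(u_pv_p-p\mid p).
$$
Let $\n_p$ be the ideal of $B_0$ generated by $u_p,v_p$ and the $x_{p,i}$.
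It contains $p$, and
\begin{equation}\label{residue}
B_0/\n_p=\FF_p[s_p][s_q,u_q^{\pm1},x_{q,i}\mid q\ne p,\ i].
\end{equation}
So $\n_p$ is a prime ideal.
Denote by $K_p$ the fraction field of $B_0/\n_p$, and by $B$ the localization of $B_0$ at the complement of $\bigcup_p\n_p$.
For a finite set $\Sigma$ of odd primes, let $B_\Sigma\subseteq B_0$ be the subring generated by the indeterminates whose first index lies in $\Sigma$.
\end{dfn}

\begin{lem}\label{base}
The ring $B$ is an excellent regular domain.
Its maximal ideals are the $\n_pB$, and $\height\n_pB=6p-4$.
Each nonzero element of $B$ lies in only finitely many of them.
\end{lem}

\begin{proof}
The monomials divisible by no $u_pv_p$ form a $\ZZ$-basis of $B_0$, and likewise for $B_\Sigma$.
Since $B_0\otimes_\ZZ\mathbb{Q}$ is a localization of a polynomial ring, $B_0$ is a domain of characteristic zero.
For $p\notin\Sigma$, it follows from \eqref{residue} that $\n_p\cap B_\Sigma=pB_\Sigma$.
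A nonzero element of a free $\ZZ$-module is divisible by only finitely many primes.
Hence each nonzero element of $B_0$ lies in only finitely many $\n_p$.

Let $J$ be an ideal of $B_0$ that is contained in no $\n_p$.
Pick $0\ne f\in J$.
By prime avoidance, there is $f'\in J$ outside the finitely many $\n_p$ that contain $f$.
Choose $\Sigma$ with $f,f'\in B_\Sigma$, and choose $q\notin\Sigma$.
By \eqref{residue}, the element $f+s_qf'$ of $J$ lies in no $\n_p$, so $JB=B$.
The ideals $\n_pB$ have distinct residue characteristics, and thus they are exactly the maximal ideals of $B$.

Let $V_p$ be the localization of $\ZZ[s_p][s_q,u_q^{\pm1},x_{q,i}\mid q\ne p,\ i]$ at the prime ideal $(p)$.
This is a discrete valuation ring of characteristic zero, hence is excellent.
The ring $B_{\n_p}$ is the localization of
$$
V_p[u_p,v_p,x_{p,1},\ldots,x_{p,6(p-1)}]/(u_pv_p-p)
$$
at the ideal generated by the displayed variables.
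So it is an excellent regular local ring of dimension $6(p-1)+2$.
A ring is noetherian if its localizations at maximal ideals are noetherian and each nonzero element lies in finitely many maximal ideals \cite[Chapter 7, Exercise 9]{AM}.
Therefore $B$ is a noetherian regular domain, and in particular it is universally catenary.

We use the criteria for excellence in \cite[\S\S32--34]{Mat}.
The ring $B$ is a G-ring, because so are its localizations at maximal ideals.
For the property J-2, we must show the following for each prime ideal $\p$: every finite purely inseparable extension of the residue field at $\p$ is the fraction field of a finite $B/\p$-algebra whose regular locus contains a nonempty open set.
This holds for $\p=0$, since $B$ is regular of characteristic zero.
If $\p\ne0$, then $B/\p$ is a semi-local G-ring, and such a ring is J-2.
\end{proof}

Next we deform the relations $u_pv_p=p$ over three new variables.

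\begin{dfn}
Let $a,b,w$ be further indeterminates, and put
$$
A=\ZZ[a,b,w][s_p,u_p,v_p,x_{p,i}\mid p,i]/(u_pv_p-p+a+2s_pw+s_p^2b\mid p).
$$
Set $\q=(a,b,w)A$, so that $A/\q=B_0$.
Let $U\subseteq A$ be the inverse image of $B_0\setminus\bigcup_p\n_p$.
We define $T$ to be the $\q$-adic completion of $U^{-1}A$, and put $R=T/(ab-w^2)$.
\end{dfn}

The relations of $A$ are chosen so that, for every $p$,
\begin{equation}\label{cone}
ab-w^2=(p-u_pv_p)\,b-(w+s_pb)^2.
\end{equation}

\begin{lem}\label{ring}
\begin{enumerate}[\rm(1)]
\item $T$ is an excellent regular domain, $a,b,w$ is a regular sequence in $T$, and $T/\q T=B$.
\item $\gr_\q(R)=B[a,b,w]/(ab-w^2)$, where $B[a,b,w]$ is a polynomial ring.
\item $R$ is an excellent normal domain with $\sing R=\V(\q R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The ring $A$ is free over $\ZZ[a,b,w]$, with the same monomial basis as in Lemma \ref{base}.
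Hence $\gr_\q(U^{-1}A)$ is the polynomial ring $B[a,b,w]$.
The ideal $\q$ is finitely generated, and $B$ is noetherian.
It follows that $T$ is noetherian and $\q T$-adically complete, and that $T/\q^jT=U^{-1}A/\q^jU^{-1}A$ for all $j$; see \cite[Tags 05GG and 05GH]{St}.
Thus $\gr_\q(T)=B[a,b,w]$.
Consequently $T$ is a domain, and $a,b,w$ is a regular sequence in its Jacobson radical.
As $B$ is regular, so is $T$.

A theorem of Gabber \cite[Main Theorem 1]{KS} states that a noetherian ring which is complete along an ideal is quasi-excellent if the quotient by that ideal is.
So $T$ is quasi-excellent.
Being regular, it is excellent.

(2): Since $\gr_\q(T)$ is a domain, the initial form of a product is the product of the initial forms.
Hence the initial ideal of $(ab-w^2)$ is generated by $ab-w^2$.

(3): The ring in (2) is the second Veronese subring of a polynomial ring in two variables over $B$.
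It is a domain, and hence so is $R$.
The exceptional divisor of the blow-up of $\spec R$ along $\q R$ is $\mathbb{P}^1_B$.
This is a regular Cartier divisor, and it contains every closed point of the blow-up, because $\q R$ lies in the Jacobson radical.
So the blow-up is regular, and $R$ is regular outside $\V(\q R)$.
As $ab-w^2\in\q^2$, the ring $R$ is singular at each point of $\V(\q R)$.
Finally, $R$ is Cohen--Macaulay and $\q R$ has height two, so $R$ is normal by Serre's criterion.
It is excellent as a quotient of $T$.
\end{proof}

The following lemma supplies the homomorphisms required in Proposition \ref{mf}.

\begin{lem}\label{psi}
Fix $p$, and put $m=6(p-1)$.
There is a ring homomorphism $\psi_p:T\to K_p[[X_1,\ldots,X_m,Y]]$ with
\begin{gather*}
\psi_p(x_{p,i})=X_i,\qquad\psi_p(u_p)=\psi_p(v_p)=0,\qquad\psi_p(s_p)=s_p,\\
\psi_p(a)=s_p^2Y,\qquad\psi_p(b)=Y,\qquad\psi_p(w)=-s_pY,
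\end{gather*}
whose reduction modulo $(X_1,\ldots,X_m,Y)$ is the natural map $T\to B\to K_p$.
\end{lem}

\begin{proof}
For $q\ne p$, send $s_q,u_q,x_{q,i}$ to their images in $K_p$, and send $v_q$ to
$$
u_q^{-1}(q-(s_p-s_q)^2Y).
$$
For every $q$, including $q=p$, the element $a+2s_qw+s_q^2b$ goes to $(s_p-s_q)^2Y$.
Hence all the relations of $A$ are respected.
The resulting homomorphism on $A$ reduces to the natural map $A\to K_p$, so it sends $U$ to units.
It also sends $\q$ into $(Y)$, and therefore extends to $T$.
\end{proof}

Everything is now in place for the second main theorem.

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{ring}, only the equality $\ann\Dsg(R)=0$ remains to be shown.
Suppose that $c\in T$ has nonzero image in $R$ and annihilates $\Dsg(R)$.
In view of \eqref{cone} and Lemma \ref{psi}, Proposition \ref{mf} applies with
$$
x_i=x_{p,i},\quad u=u_p,\quad v=v_p,\quad y=b,\quad z=w+s_pb,\quad\psi=\psi_p.
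$$
It shows that $\psi_p(c)\in(X_1,\ldots,X_m,Y^p)$ for every $p$.

The ring $R$ is $\q$-adically separated, so the image of $c$ lies in $\q^jR\setminus\q^{j+1}R$ for some $j\ge0$.
After multiplying $c$ by an element of $U$, we may write
$$
c\equiv F(a,b,w)\pmod{\q^{j+1}T+(ab-w^2)T},
$$
where $F$ is a form of degree $j$ with coefficients in $A$.
Let $\overline F\in B_0[a,b,w]$ be obtained by reducing the coefficients modulo $\q$.
By Lemma \ref{ring} (2), it is not a multiple of $ab-w^2$ in $B[a,b,w]$.
The $B$-algebra homomorphism
$$
B[a,b,w]\to B[Z,Y],\qquad(a,b,w)\mapsto(Z^2Y,\,Y,\,-ZY)
$$
has kernel $(ab-w^2)$.
Hence the polynomial $g(Z)=\overline F(Z^2,1,-Z)\in B_0[Z]$ is nonzero.

Choose $\Sigma$ such that the coefficients of $g$ lie in $B_\Sigma$.
By Lemma \ref{base}, there is an odd prime $p>j$ with $p\notin\Sigma$ such that the reduction $\overline g\in K_p[Z]$ is nonzero.
By \eqref{residue}, the element $s_p\in K_p$ is transcendental over the image of $B_\Sigma$.
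Thus $\overline g(s_p)\ne0$.
On the other hand, $\psi_p(ab-w^2)=0$, and Lemma \ref{psi} gives
$$
\psi_p(c)\equiv\overline g(s_p)\,Y^j\pmod{(X_1,\ldots,X_m,Y^{j+1})}.
$$
As $j<p$, this contradicts $\psi_p(c)\in(X_1,\ldots,X_m,Y^p)$.
\end{proof}

The same ring shows that the exponent in Theorem \ref{uniform} (2) has the correct order of growth.

\begin{cor}\label{sharp}
Let $\m_p$ be the maximal ideal of $R$ lying over $\n_pB$.
Then $\height\m_p=6p-2$, and $b^{p-1}$ does not annihilate $\Dsg(R_{\m_p})$.
In particular, for each ideal $\fa$ with $\V(\fa)=\sing R$ there is $\delta>0$ with the following property:
if $\fa^N$ annihilates $\Dsg(R_{\m_p})$, then $N\ge\delta\height\m_p$.
\end{cor}

\begin{proof}
By Lemmas \ref{base} and \ref{ring}, we have $\height\m_p=(6p-4)+3-1$.
The map $\psi_p$ extends to the localization of $T$ at the inverse image of $\m_p$.
Apply Proposition \ref{mf} to this localization, and note that $\psi_p(b^{p-1})=Y^{p-1}$.
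For the last assertion, choose $k\ge1$ with $b^k\in\fa$.
If $\fa^N$ annihilates $\Dsg(R_{\m_p})$, then $kN\ge p$.
So one can take $\delta=1/(6k)$.
\end{proof}

\begin{rmk}
By Corollary \ref{positive}, every counterexample to Question \ref{ques} has localizations of arbitrarily large dimension that contain no field.
Ours has, in addition, infinitely many residue characteristics.
We do not know whether there is a counterexample that is an algebra over $\ZZ_{(p)}$ for a fixed prime $p$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
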